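\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}

\title{Bijections of Rogers--Selberg Type for\\ Every Case of Gordon's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sills gave a bijection between the partitions in the $k=3$ case of Gordon's theorem and the
partitions with initial repetitions counted by the Rogers--Selberg series. We extend his map to
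every $k$ and every residue $i$. Iterating the extension gives a family of bijections which keep
track of the weight, the length and the largest part. One member explains the $(k-1)$-fold
Andrews--Gordon series, and another explains a series with nonnegative terms and only
$O(\log k)$ summations. We treat Bressoud's even moduli in the same way, and give the
combinatorial explanation of Slater's mod $6$ series that Sills asked for.
\end{abstract}

\section{Introduction}

Among the companions that Rogers~\cite{R1,R2} found for the Rogers--Ramanujan identities are
three of modulus $7$, later obtained again by Selberg~\cite{Se}. Write
$(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, where $n=\infty$ is allowed. All series below are formal.

\begin{thm}[The Rogers--Selberg identities]
For $(i,u,v)=(1,2,2)$, $(2,2,1)$ and $(3,0,1)$,
\begin{equation}\label{RS}
\sum_{n\ge0}\frac{q^{2n^2+un}(-q^{2n+v};q)_\infty}{(q^2;q^2)_n}
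=\prod_{\substack{j\ge1\\ j\not\equiv0,\pm i\ (\mathrm{mod}\ 7)}}\frac1{1-q^j}.
\end{equation}
\end{thm}

These products belong to the case $k=3$ of a theorem of Gordon~\cite{G}.

\begin{thm}[Gordon]\label{gordon}
Let $1\le i\le k$. Let $G_{k,i}(N)$ count the partitions of $N$ with fewer than $i$ ones in
which, for each $j$, at most $k-1$ parts are equal to $j$ or $j+1$. Let $C_{k,i}(N)$ count the
partitions of $N$ with no part congruent to $0$ or $\pm i$ modulo $2k+1$. Then
$G_{k,i}(N)=C_{k,i}(N)$.
\end{thm}

Andrews~\cite{A2} read the series \eqref{RS} for $i=2$ as counting partitions with initial
repetitions. Sills~\cite{S} did the same for $i=1,3$, and constructed a bijection from the
partitions counted by $G_{3,i}(N)$ onto these. His map is built on the fact that no part occurs
more than twice, and he noted that it was unclear how to adapt it even to $k=4$.
We extend it to all $k$, and so prove the following.

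\begin{thm}\label{Athm}
Let $k\ge2$ and $1\le i\le k$, and let $b$ be the largest even integer less than $i$. Let
$A_{k,i}(N)$ count the partitions of $N$ such that, for some $n\ge0$,
\begin{enumerate}
\item[(a)] each of $1,3,\dots,2n-1$ occurs exactly $b$ times, and each of $2,4,\dots,2n$ occurs
at least $k-1-b$ times;
\item[(b)] $2n+1$ occurs fewer than $i$ times;
\item[(c)] for each $j>2n$, at most $k-1$ parts are equal to $j$ or $j+1$, and if there are
exactly $k-1$ such parts then their sum is odd.
\end{enumerate}
Then $A_{k,i}(N)=G_{k,i}(N)=C_{k,i}(N)$.
\end{thm}

When $k=3$, condition (c) says that the parts above $2n$ are distinct, and we have the
partitions of Andrews and Sills. When $k=2h+1$, condition (c) turns out to describe a partition
into distinct parts together with two copies of a partition from Gordon's theorem for $h$.
The map can then be applied again, with $k$ roughly halved. This leads to our main result,
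Theorem~\ref{main}, a bijection for every way of reducing $k$ to $1$ by steps $k\to k-1$ and
$2h+1\to h$. Here is one special case of the resulting identities.

\begin{thm}\label{logthm}
Let $r\ge1$ and $k=2^{r+1}-1$. Then
\[
\sum_{0=M_0\le M_1\le\dots\le M_r}\ \prod_{s=1}^r
\frac{q^{2^sM_s^2}\,(-q^{2^{s-1}(2M_s+1)};q^{2^{s-1}})_\infty}{(q^{2^s};q^{2^s})_{M_s-M_{s-1}}}
=\prod_{\substack{j\ge1\\ j\not\equiv0,\pm k\ (\mathrm{mod}\ 2k+1)}}\frac1{1-q^j}.
\]
\end{thm}

For $r=1$ this is \eqref{RS} with $i=3$. The Andrews--Gordon series~\cite{A1} for the same
product has $2^{r+1}-2$ summations.

The closest earlier bijections for general $k$ concern the Andrews--Gordon series.
Warnaar~\cite{W} explained that series by particle motion, with a bound on the largest part, and
Kur\c{s}ung\"oz~\cite{K} explained it by Gordon marking. Dousse, Jouhet and Konan~\cite{DJK}
extended particle motion to Bressoud's partitions and to those with the opposite parity
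condition, which is the condition in (c). Further extensions appear in~\cite{DJJ,DJ}. The
Andrews--Gordon and Bressoud series explained there have $k-1$ summations. Our \S\ref{insert} is
particle motion in a convenient coordinate, and we do not claim that idea. What we add is the
removal of only those particles that have one parity, followed by the halving of what remains.

On the analytic side, Bressoud, Ismail and Stanton~\cite[Cor.~4.4]{BIS} used changes of base in
Bailey pairs to obtain series in the bases $q,q^2,q^4,\dots$ with logarithmically many
summations, for the moduli $2^r+4$ and certain residues. They suggested that such series should
have combinatorial interpretations. Our series differ from theirs and cover every modulus and
residue in the theorems of Gordon and Bressoud. We expect that Bailey's lemma can also produce
them; our contribution is the bijections.

\section{Definitions}

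\subsection{Standard Notation}

For a partition $\pi$ we write $|\pi|$ for its weight, $\ell(\pi)$ for its number of parts,
$\pi_1\ge\pi_2\ge\cdots$ for its parts followed by zeros, and $m_j=m_j(\pi)$ for the
multiplicity of $j$. Thus $\pi=\langle1^{m_1}2^{m_2}\cdots\rangle$. Unions of partitions and of
multisets add multiplicities. We write $\pi^{+a}$ for the result of adding $a$ to each nonzero
part. For a finite multiset $\rho$ of integers, $|\rho|$ is the sum of its elements.

\subsection{Special Symbols}

For all $k,i\ge1$, let $\cG_{k,i}$ be the set of partitions with $m_1\le i-1$ and
$m_j+m_{j+1}\le k-1$ for $j\ge1$. Thus $\cG_{1,i}=\{\emptyset\}$, and $\cG_{k,i}=\cG_{k,k}$ if
$i>k$. Let $\cA_{k,i}$ be the set of partitions described in Theorem~\ref{Athm}.

Now let $k\ge2$, and put
\[
K=k-1,\qquad c=\max(0,k-i).
\]
Let $e$ be whichever of $c$ and $c+1$ has the parity of $K$. Then $b=K-e$ is the largest even
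integer less than $\min(i,k)$, in agreement with Theorem~\ref{Athm}.

With the convention $m_0=c$, membership in $\cG_{k,i}$ means that $m_{j-1}+m_j\le K$ for all
$j\ge1$. Define $H_0=0$, and define the \emph{heights} of $\pi\in\cG_{k,i}$ by
\begin{equation}\label{H}
H_j=H_j(\pi)=\sum_{t=1}^j(K-m_{t-1}-m_t)=Kj-c-2(m_1+\dots+m_{j-1})-m_j\qquad(j\ge1).
\end{equation}
They are nondecreasing, and eventually increase by $K$ at each step. The multiset
$\cH(\pi)=\{H_1,H_2,\dots\}$ determines $\pi$, and has only finitely many repeated elements.

For $j\ge1$, call the pair $(m_j,m_{j+1})$ \emph{full} if $m_j+m_{j+1}=K$, that is, if
$H_j=H_{j+1}$. Its \emph{load} is the sum of the parts it counts, namely $Kj+m_{j+1}$.
Formula \eqref{H} for $H_{j+1}$ shows that
\begin{equation}\label{parity}
\text{a full pair of height $p$ has load congruent to }p+K+c\pmod 2 .
\end{equation}
So the load is even exactly when $p$ lies in
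\[
S_0=\{e-c,\ e-c+2,\ e-c+4,\dots\}.
\]
Let $\cO_{k,i}$ be the set of partitions in $\cG_{k,i}$ whose full pairs all have odd load.
These are the partitions with no repeated height in $S_0$. The partitions with no repeated
height at all form $\cG_{k-1,i}$.

\section{The Bijections}

\subsection{Inserting and Deleting Full Pairs}\label{insert}

\begin{lem}\label{one}
Let $\pi\in\cG_{k,i}$, and let $p\ge0$ be an integer.
\begin{enumerate}
\item[(i)] There is a unique $\hat\pi\in\cG_{k,i}$ with $\cH(\hat\pi)=\cH(\pi)\cup\{p,p\}$. It
satisfies
\[
\ell(\hat\pi)=\ell(\pi)+K,\qquad |\hat\pi|=|\pi|+p+K+c+2\ell(\pi).
\]
\item[(ii)] If $p$ is repeated in $\cH(\pi)$, then removing two copies of $p$ leaves the heights
of a partition in $\cG_{k,i}$.
\item[(iii)] For any integer $L$, the partition $\hat\pi$ has no part above $L$ if and only if
$\pi$ has no part above $L-2$ and $p\le V$, where
\[
V=K(L+1)-c-2\ell(\hat\pi)=K(L-1)-c-2\ell(\pi).
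\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $j\ge1$ with $H_{j-1}\le p\le H_j$, and put $v=m_{j-1}+p-H_{j-1}$. Then
$m_{j-1}\le v\le K-m_j$. In the list $m_0,m_1,\dots$, insert the two entries $K-v,\ v$ just
after $m_{j-1}$. The increment $H_j-H_{j-1}$ is replaced by the three nonnegative increments
$p-H_{j-1}$, $0$ and $H_j-p$. So the new list defines the required $\hat\pi$. The length grows
by $K$, and the weight grows by
\[
j(K-v)+(j+1)v+2\sum_{t\ge j}m_t=Kj+v+2\ell(\pi)-2\sum_{1\le t<j}m_t .
\]
By \eqref{H} we have $p=K(j-1)-c+v-2\sum_{1\le t<j}m_t$, and this holds for $j=1$ as well. The
weight formula follows.

(ii) Take $j\ge1$ with $H_j=H_{j+1}=p$, and delete the entries $m_j,m_{j+1}$. Since their sum is
$K$, the increments $K-m_{j-1}-m_j$, $0$ and $K-m_{j+1}-m_{j+2}$ are replaced by their total,
$K-m_{j-1}-m_{j+2}$.

(iii) We may rewrite \eqref{H} as $H_j=Kj-c-2\ell(\pi)+m_j+2\sum_{t>j}m_t$. Hence, for $j\ge1$,
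\begin{equation}\label{low}
H_j(\pi)\ge Kj-c-2\ell(\pi),\quad\text{with equality exactly when $\pi$ has no part above $j-1$.}
\end{equation}
If $L\le0$, both statements in (iii) are false, because $\hat\pi\ne\emptyset$ and $V<0$. Let
$L\ge1$. By \eqref{low}, $\hat\pi$ has no part above $L$ exactly when at least $L+1$ elements of
$\cH(\hat\pi)$ are at most $V$. Since $H_L(\pi)\ge V+K$, at most $L-1$ elements of $\cH(\pi)$
are at most $V$. The condition is therefore that $p\le V$ and that $\cH(\pi)$ has $L-1$ such
elements. For $L\ge2$, the latter says by \eqref{low} that $\pi$ has no part above $L-2$. For
$L=1$ it is vacuous, but then $p\le V=-c-2\ell(\pi)$ already forces $\pi=\emptyset$.
\end{proof}

Raising $p$ by one in part (i) is one step of Warnaar's particle motion. The advantage of
heights is that insertions and deletions visibly commute.

\begin{prop}\label{many}
Let $\tau\in\cG_{k,i}$, and let $\rho$ be a multiset of $n$ nonnegative integers. There is a
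unique $\pi=\tau*\rho$ in $\cG_{k,i}$ with $\cH(\pi)=\cH(\tau)\cup\rho\cup\rho$, and
\begin{equation}\label{wt}
\ell(\pi)=\ell(\tau)+Kn,\qquad |\pi|=Kn^2+cn+|\rho|+|\tau^{+2n}|.
\end{equation}
The partition $\pi$ has no part above $L$ if and only if $\tau$ has no part above $L-2n$ and
\begin{equation}\label{bd}
p+c+2\ell(\pi)\le K(L+1)\quad\text{for all }p\in\rho.
\end{equation}
Given any set $S$ of nonnegative integers, each $\pi\in\cG_{k,i}$ can be written in exactly one
way as $\tau*\rho$, where all elements of $\rho$ lie in $S$ and $\tau$ has no repeated height
in $S$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{one}(i) $n$ times. The weight grows by
\[
|\rho|+\sum_{t=0}^{n-1}\bigl(K+c+2\ell(\tau)+2Kt\bigr)=|\rho|+Kn^2+cn+2n\ell(\tau).
\]
The bound follows from Lemma~\ref{one}(iii), since $V$ is the same at every step. For the last
assertion, suppose that $p\in S$ occurs $\mu$ times in $\cH(\pi)$. Then it must occur
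$\lfloor\mu/2\rfloor$ times in $\rho$. This determines $\rho$, and $\tau$ exists by
Lemma~\ref{one}(ii).
\end{proof}

\subsection{Mapping $\cG_{k,i}$ onto $\cA_{k,i}$}

\begin{defn}\label{Fdef}
Let $k\ge2$ and $1\le i\le k$. Write $\pi\in\cG_{k,i}$ as $\tau*\rho$ with $S=S_0$, so that
$\tau\in\cO_{k,i}$ and
\[
\rho=\{e-c+2\nu_1,\dots,e-c+2\nu_n\},\qquad \nu_1\ge\dots\ge\nu_n\ge\nu_{n+1}=0.
\]
Put
\[
F(\pi)=\tau^{+2n}\ \cup\ \bigcup_{j=1}^n\bigl\langle(2j-1)^{b}\,(2j)^{e+\nu_j-\nu_{j+1}}\bigr\rangle .
\]
\end{defn}

\begin{exmp}\label{ex}
Let $k=5$ and $i=4$, so that $K=4$, $c=1$, $e=b=2$ and $S_0=\{1,3,5,\dots\}$. The partition
$\pi=\langle1^1\,2^3\,4^2\,5^2\,6^1\,8^4\,10^1\rangle$ of $73$ has the table
\[
\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&\cdots\\ \hline
m_j&1&3&0&\underline2&\underline2&1&0&\underline4&\underline0&1&0&\cdots\\
H_j&2&2&3&\underline5&\underline5&6&9&\underline9&\underline9&12&15&\cdots
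\end{array}
\]
The repeated height $2$ is not in $S_0$, so it stays. Deleting the underlined columns gives
$\tau=\{6,4,2,2,2,1\}$, $\rho=\{9,5\}$ and $\nu=(4,2)$. Hence
\[
F(\pi)=\{10,8,6,6,6,5\}\cup\langle1^2\,2^4\,3^2\,4^4\rangle ,
\]
again a partition of $73$.
\end{exmp}

\begin{thm}\label{Fthm}
The map $F$ is a weight-preserving bijection from $\cG_{k,i}$ onto $\cA_{k,i}$.
\end{thm}

\begin{proof}
By Proposition~\ref{many}, $\pi$ corresponds bijectively to the triple $(n,\nu,\tau)$. The
weight of $F(\pi)$ is
\[
|\tau^{+2n}|+bn^2+en(n+1)+2|\nu|=|\tau^{+2n}|+Kn^2+cn+|\rho|,
\]
which is $|\pi|$ by \eqref{wt}.

Fix $n$. The differences $\nu_j-\nu_{j+1}$ are arbitrary nonnegative integers, so the parts up
to $2n$ run once through all choices allowed by (a). Adding $2n$ to every part changes each load
by the even number $2nK$. So $\tau^{+2n}$ runs once through the partitions into parts above $2n$
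that satisfy (b) and (c).

It remains to see that $\lambda\in\cA_{k,i}$ determines $n$. Suppose that (a)--(c) hold for both
$n$ and $n'>n$. Condition (a) for $n'$ gives $m_{2n+1}=b$ and $m_{2n+2}\ge K-b$. Condition (c)
for $n$ then forces $m_{2n+2}=K-b$, and requires $(2n+1)b+(2n+2)(K-b)$ to be odd. This is
impossible, as $b$ is even.
\end{proof}

Together with Gordon's theorem, this proves Theorem~\ref{Athm}.

\begin{rem}
For $k=3$, the map $F$ is Sills' map. Let $R_1>\dots>R_D$ be the repeated parts of $\pi$, put
$R_0=\infty$ and $R_{D+1}=0$, and let $\pi^{(s)}$ consist of the parts strictly between
$R_{s+1}$ and $R_s$. Each pair $(m_{R_s},m_{R_s+1})=(2,0)$ has even load. Deleting these pairs
leaves a partition with distinct parts, which must be $\tau$. So $n=D$, and $\tau^{+2n}$ is
obtained by raising the parts of each $\pi^{(s)}$ by $2s$. If $a_s$ parts of $\pi$ are less than
$R_s$, then \eqref{H} gives $\nu_s=R_s-1-a_s-e/2$.

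For $i=1,2$ we have $e=2$ and $b=0$, so $2s$ occurs $R_s-R_{s+1}-\ell(\pi^{(s)})$ times in
$F(\pi)$ for $1\le s\le D$. This is the map $f$ of~\cite[\S3.1]{S}. For $i=3$ we have $e=0$ and
$b=2$, and $\nu$ is the same as it is for $\pi^{+1}\in\cG_{3,1}$. So $F(\pi)$ is obtained from
$f(\pi^{+1})$ by lowering by one the parts above $2n$ and two copies of each of $2,4,\dots,2n$.
This is the map $\bar f$ of~\cite[\S3.3]{S}.
\end{rem}

\subsection{Iterating the Map}

Every partition $\tau$ is uniquely $\delta\cup\sigma\cup\sigma$ with $\delta$ a partition into
distinct parts; here $m_j(\sigma)=\lfloor m_j(\tau)/2\rfloor$.

\begin{lem}\label{half}
Let $k=2h+1\ge3$, let $\tau=\delta\cup\sigma\cup\sigma$ as above, and put
$\epsilon=m_1(\delta)$. Then $\tau\in\cO_{k,i}$ if and only if $\epsilon\le i-1$ and
$\sigma\in\cG_{h,i'}$, where $i'-1=\lfloor(i-1-\epsilon)/2\rfloor$.
\end{lem}

\begin{proof}
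Since $K=2h$, a full pair has odd load exactly when both of its entries are odd. The condition
that $m_j+m_{j+1}\le2h$, with equality only if both are odd, is equivalent to
$\lfloor m_j/2\rfloor+\lfloor m_{j+1}/2\rfloor\le h-1$. The condition on the ones reads
$\epsilon+2m_1(\sigma)\le i-1$.
\end{proof}

We can therefore pass from $k$ to $k-1$ by deleting all full pairs, or from $2h+1$ to $h$ by
deleting those of even load. A chain records a succession of such choices.

\begin{defn}
A \emph{chain} for $k$ is a sequence $\bt=(t_1,\dots,t_d)$ with sum $k-1$ such that
$t_s\in\{t_{s-1},2t_{s-1}\}$ for each $s$, where $t_0=1$. Put
\[
J=\{s:t_s=2t_{s-1}\},\qquad K_s=t_s+\dots+t_d .
\]
For $i\ge1$, let $\cD_{\bt,i}$ be the set of arrays $X=(M_s,\nu^s,\delta^s)_{1\le s\le d}$ such
that
\begin{enumerate}
\item[(D1)] $0=M_0\le M_1\le\dots\le M_d$ are integers;
\item[(D2)] $\nu^s$ is a partition with at most $M_s-M_{s-1}$ parts;
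\item[(D3)] $\delta^s$ is a partition into distinct parts above $2M_s$, and is empty if
$s\notin J$;
\item[(D4)] $z_d\le i-1$, where $z_s=\sum_{r=1}^s t_{r-1}\epsilon_r$ and
$\epsilon_r=m_{2M_r+1}(\delta^r)$.
\end{enumerate}
For such an array, define
\begin{gather*}
E_s=\max\Bigl(0,\ K_s-t_s\Bigl\lfloor\frac{i-1-z_{s-1}}{t_s}\Bigr\rfloor\Bigr),\qquad
\Lambda_s=\sum_{r=s}^d\bigl(t_rM_r+t_{r-1}\ell(\delta^r)\bigr),\\
|X|=\sum_{s=1}^d\bigl(t_sM_s^2+E_s(M_s-M_{s-1})+t_s|\nu^s|+t_{s-1}|\delta^s|\bigr).
\end{gather*}
\end{defn}

\begin{thm}\label{main}
For all $k,i\ge1$ and every chain $\bt$ for $k$, the construction below is a bijection
$\pi\mapsto X$ from $\cG_{k,i}$ onto $\cD_{\bt,i}$ with
\[
|\pi|=|X|,\qquad \ell(\pi)=\Lambda_1 .
\]
For any integer $L$, the partition $\pi$ has no part above $L$ if and only if no $\delta^s$ has
a part above $L$ and
\begin{equation}\label{bdd}
t_s\nu^s_1+E_s+2\Lambda_s\le K_s(L+1)\qquad\text{whenever }M_s>M_{s-1}.
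\end{equation}
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$, then $k=1$ and each set has one element, of weight and length
zero. Let $d\ge1$, and write $t=t_1$. If $t=1$, then $E_1=c$. If $t=2$, then all the $t_s$ are
even, so $K$ is even and $E_1=e$.

\emph{The construction.} Write $\pi=\tau*\rho$ with
$S=\{E_1-c+tu:u=0,1,2,\dots\}$. This is the set of all nonnegative integers if $t=1$, and it is
$S_0$ if $t=2$. Then
\[
\rho=\{E_1-c+t\nu_1,\dots,E_1-c+t\nu_n\}
\]
for a partition $\nu$ with at most $n$ parts. If $t=1$, put $\delta=\emptyset$ and
$\sigma=\tau$. If $t=2$, write $\tau=\delta\cup\sigma\cup\sigma$ as in Lemma~\ref{half}. In both
cases the only conditions on $(\delta,\sigma)$ are that $\epsilon=m_1(\delta)\le i-1$ and
$\sigma\in\cG_{k',i'}$, where
\[
k'-1=\frac{K-t}{t},\qquad i'-1=\Bigl\lfloor\frac{i-1-\epsilon}{t}\Bigr\rfloor .
\]
The sequence $\bt'=(t_2/t,\dots,t_d/t)$ is a chain for $k'$. By induction, $\sigma$ corresponds
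to an array $X'\in\cD_{\bt',i'}$. We mark its data with primes and index them by
$s=2,\dots,d$, with $M'_1=z'_1=0$. Define $X$ by
\[
(M_1,\nu^1,\delta^1)=(n,\ \nu,\ \delta^{+2n}),\qquad
(M_s,\nu^s,\delta^s)=\bigl(M'_s+n,\ \nu'^{\,s},\ (\delta'^{\,s})^{+2n}\bigr)\quad(s\ge2).
\]

\emph{Bijectivity.} The array $X$ determines $n$, $\nu$, $\delta$ and $X'$. Conditions
(D1)--(D3) for $X$ amount to the stated conditions on $n,\nu,\delta$ together with (D1)--(D3)
for $X'$. Also $z_s=\epsilon+tz'_s$ for $s\ge1$. So $z_d\le i-1$ holds exactly when
$\epsilon\le i-1$ and $z'_d\le i'-1$. Hence $\pi\mapsto X$ is a bijection.

\emph{Length and weight.} For $s\ge2$ we have
$i'-1-z'_{s-1}=\lfloor(i-1-z_{s-1})/t\rfloor$, and therefore
\begin{equation}\label{scale}
K_s=tK'_s,\qquad E_s=tE'_s,\qquad \Lambda_s=t\Lambda'_s+nK_s .
\end{equation}
Empty sums are zero, so $K=t+K_2$ in all cases. By induction $\ell(\sigma)=\Lambda'_2$ and
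$|\sigma|=|X'|$. Now \eqref{wt} gives
\[
\ell(\pi)=Kn+\ell(\delta)+t\Lambda'_2=tn+\ell(\delta)+\Lambda_2=\Lambda_1
\]
and
\[
|\pi|=\bigl(tn^2+E_1n+t|\nu|+|\delta^{+2n}|\bigr)+\bigl(K_2n^2+t|X'|+2nt\Lambda'_2\bigr).
\]
The first bracket is the term $s=1$ of $|X|$. The second is the sum of the other terms, because
$M_s^2=M_s'^{\,2}+2nM'_s+n^2$ and $|\delta^s|=|\delta'^{\,s}|+2n\ell(\delta'^{\,s})$.

\emph{The largest part.} By Proposition~\ref{many}, $\pi$ has no part above $L$ exactly when
\eqref{bd} holds and neither $\delta$ nor $\sigma$ has a part above $L-2n$. Condition \eqref{bd}
is \eqref{bdd} for $s=1$, and the condition on $\delta$ says that $\delta^1$ has no part
above~$L$. Apply the induction hypothesis to $\sigma$ with the bound $L-2n$. It says that no
$\delta^s$ with $s\ge2$ has a part above $L$, and it gives inequalities that become \eqref{bdd}
on multiplying by $t$ and using \eqref{scale}.
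\end{proof}

\begin{exmp}
Take $\pi$ from Example~\ref{ex} and $\bt=(2,2)$. Then $\delta=\{6,4,2,1\}$ and
$\sigma=\{2\}\in\cG_{2,2}$. The array has $(M_1,M_2)=(2,3)$, $\nu^1=\{4,2\}$, $\nu^2=\{1\}$,
$\delta^1=\{10,8,6,5\}$ and $\delta^2=\emptyset$, with $(E_1,E_2)=(2,0)$. Thus
$|X|=(8+4+12+29)+(18+0+2+0)=73$ and $\Lambda_1=4+4+6=14=\ell(\pi)$.
\end{exmp}

\begin{cor}\label{series}
Let $k\ge2$ and $1\le i\le k$, and let $\bt$ be a chain for $k$. Then
\begin{multline}\label{gf}
\sum_{\pi\in\cG_{k,i}}x^{\ell(\pi)}q^{|\pi|}
=\sum_{\epsilon}\ \sum_{0=M_0\le\dots\le M_d}\ \prod_{s=1}^d
\frac{x^{t_sM_s}q^{t_sM_s^2+E_s(M_s-M_{s-1})}}{(q^{t_s};q^{t_s})_{M_s-M_{s-1}}}\\
\times\prod_{s\in J}(xq^{2M_s+1})^{t_{s-1}\epsilon_s}
\bigl(-x^{t_{s-1}}q^{t_{s-1}(2M_s+2)};q^{t_{s-1}}\bigr)_\infty ,
\end{multline}
where $\epsilon$ runs over the vectors in $\{0,1\}^J$ with $z_d\le i-1$. At $x=1$ this is the
generating function for $C_{k,i}(N)$. Moreover:
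\begin{enumerate}
\item[(i)] If $i=k$, then all $E_s=0$. If $t_d$ divides $i$, then $E_s=\max(0,K_s+t_s-i)$. In
either case the sum over $\epsilon$ can be dropped, on replacing the product over $J$ by
\[
\prod_{s\in J}\bigl(-x^{t_{s-1}}q^{t_{s-1}(2M_s+1)};q^{t_{s-1}}\bigr)_\infty .
\]
\item[(ii)] Every $k$ has a chain with $d=\lfloor\log_2(k+1)\rfloor+w-2<2\log_2(k+1)$, where $w$
is the number of ones in the binary expansion of $k+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Formula \eqref{gf} is the sum of $x^{\Lambda_1}q^{|X|}$ over $\cD_{\bt,i}$, and its value at
$x=1$ is given by Theorem~\ref{gordon}.

(i) We have $z_s\le t_1+\dots+t_s$. So if $i=k$, then (D4) is automatic and
$i-1-z_{s-1}\ge K_s$. As $t_s$ divides $K_s$, this gives $E_s=0$. Also $z_s<t_s$, since $z_s$ is
a sum of distinct powers of two less than $t_s$. So if $t_d$ divides $i$, then (D4) is again
automatic, and $\lfloor(i-1-z_{s-1})/t_s\rfloor=i/t_s-1$. In both cases $E_s$ does not depend
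on $\epsilon$, and each $\epsilon_s$ may be summed separately.

(ii) Let $2^{r+1}\le k+1<2^{r+2}$. Take $2,4,\dots,2^r$ together with the $w-1$ powers of two in
the binary expansion of $k+1-2^{r+1}$, in nondecreasing order. This is a chain with
$d=r+w-1\le2r+1$ terms.
\end{proof}

The chain $(1,\dots,1)$ gives the Andrews--Gordon series. The chain $(2)$ gives the three series
\eqref{RS}. The chain $(2,4,\dots,2^r)$ with $i=k$ gives Theorem~\ref{logthm}.

\section{Bressoud's Theorem and the Modulus 6 Series}

Let $k\ge2$ and $1\le i\le k$, and let $\cB_{k,i}$ consist of the partitions in $\cG_{k,i}$
whose full pairs all have load congruent to $i-1$ modulo $2$.

\begin{thm}[Bressoud~\cite{B}]
For $1\le i<k$, the set $\cB_{k,i}$ contains as many partitions of $N$ as there are partitions
of $N$ with no part congruent to $0$ or $\pm i$ modulo $2k$.
\end{thm}

Since $K+c\equiv i-1\pmod2$, it follows from \eqref{parity} that $\cB_{k,i}$ consists of the
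partitions in $\cG_{k,i}$ whose repeated heights are all even. The corresponding statement about
particle motion is in~\cite{DJK}.

\begin{thm}
If $t_1=1$, the bijection of Theorem~\ref{main} maps $\cB_{k,i}$ onto the arrays in which all
parts of $\nu^1$ are even. The generating function of $\cB_{k,i}$ is therefore \eqref{gf} with
$(q;q)_{M_1}$ replaced by $(q^2;q^2)_{M_1}$. There is such a chain with $d<1+2\log_2k$.
\end{thm}

\begin{proof}
When $t_1=1$, the multiset $\rho$ is $\nu^1$ padded with zeros, and its distinct elements are
the repeated heights of $\pi$. For the last assertion, prefix a $1$ to the chain for $k-1$ given
by Corollary~\ref{series}(ii), or to the empty chain if $k=2$.
\end{proof}

If $i$ is odd, then $S_0$ is the set of even nonnegative integers. So $\pi\in\cB_{k,i}$ exactly
when the partition $\tau$ of Definition~\ref{Fdef} has no full pair. Thus $F$ maps $\cB_{k,i}$
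onto the partitions in $\cA_{k,i}$ with $m_j+m_{j+1}\le k-2$ for all $j>2n$. For $(k,i)=(3,1)$
these are the partitions counted by $T(N)$ in~\cite[\S4]{S}. Sills showed by $q$-difference
equations that they are generated by the series
\begin{equation}\label{slater}
\sum_{n\ge0}\frac{q^{2n^2+2n}(q;q^2)_n(-q^{2n+2};q)_\infty}{(q^2;q^2)_n},
\end{equation}
which comes from Slater's list~\cite[Eq.~(27)]{Sl}. He was unable to find a combinatorial
argument, the obstacle being the signs in $(q;q^2)_n$. Those signs are an inclusion--exclusion
on odd heights. Put $O_{k,i}(x)=\sum_{\tau\in\cO_{k,i}}x^{\ell(\tau)}q^{|\tau|}$.

\begin{thm}\label{signed}
For odd $i$,
\begin{equation}\label{s1}
\sum_{\pi\in\cB_{k,i}}x^{\ell(\pi)}q^{|\pi|}
=\sum_{n\ge0}\frac{x^{Kn}q^{Kn^2+cn}(q;q^2)_n}{(q^2;q^2)_n}\,O_{k,i}(xq^{2n}).
\end{equation}
\end{thm}

\begin{proof}
Consider triples $(\tau,\alpha,\beta)$, where $\tau\in\cO_{k,i}$, $\alpha$ is a finite multiset
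of even nonnegative integers, and $\beta$ is a finite set of odd positive integers. Give the
triple the value $(-1)^{\#\beta}x^{\ell(\pi)}q^{|\pi|}$, where $\pi=\tau*(\alpha\cup\beta)$. By
the $q$-binomial theorem,
\[
\sum_{\#\alpha+\#\beta=n}(-1)^{\#\beta}q^{|\alpha|+|\beta|}
=\sum_{j=0}^n\frac{(-1)^jq^{j^2}}{(q^2;q^2)_j(q^2;q^2)_{n-j}}=\frac{(q;q^2)_n}{(q^2;q^2)_n}.
\]
So by \eqref{wt}, the values add up to the right side of \eqref{s1}.

The triples correspond bijectively to the pairs $(\pi,\beta)$ in which $\pi\in\cG_{k,i}$ and
$\beta$ is a set of odd repeated heights of $\pi$. Indeed, given such a pair, delete two copies
of each element of $\beta$ from $\cH(\pi)$, and then apply Proposition~\ref{many} with $S=S_0$.

If $\pi$ has an odd repeated height, take the least one. Remove it from $\beta$ if it is there,
and adjoin it otherwise. This is an involution that changes the sign of the value. The remaining
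pairs are $(\pi,\emptyset)$ with $\pi\in\cB_{k,i}$.
\end{proof}

Since $O_{3,1}(x)=(-xq^2;q)_\infty$, the case $(k,i,x)=(3,1,1)$ of \eqref{s1} is
\eqref{slater}. The involution followed by $F$ is then the desired combinatorial proof that
\eqref{slater} generates $T(N)$.

\section{Discussion}

Sills raised two further cases, of moduli $5$ and $9$. Our results for $k=2$ and $k=4$ apply to
the partitions he names, but the particular series he proposed call for separate comment.

The modulus $5$ series is Rogers' $\sum_n(-1)^nq^{3n^2-2n}(-q^{2n+1};q)_\infty/(q^2;q^2)_n$,
which generates $\cG_{2,1}$. It yields to the involution just used. Take $(k,i)=(3,2)$, so that
$\cO_{3,2}$ consists of the partitions into distinct parts and their repeated heights are even.
The series counts pairs $(\tau,\beta)$ with $\tau\in\cO_{3,2}$ and $\beta$ an $n$-element subset
of $\{-2,0,2,4,\dots\}$, with sign $(-1)^n$ and weight $2n^2+n+|\beta|+|\tau^{+2n}|$. Put
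$\pi=\tau*(\beta\setminus\{-2\})$, which lies in $\cO_{3,2}$. By \eqref{wt}, the weight is
$|\pi|$ if $-2\notin\beta$, and $1+|\pi^{+2}|$ if $-2\in\beta$. Adjoining or removing the least
repeated height of $\pi$ cancels all terms except those with $\pi\in\cG_{2,2}$. What is left is
$\cG_{2,2}$ with a plus sign and the partitions $\{1\}\cup\pi^{+2}$ with a minus sign. The
latter are the members of $\cG_{2,2}$ that contain a one, so $\cG_{2,1}$ remains.

The modulus $9$ case remains open. Theorem~\ref{Fthm} extends Sills' map to $k=4$, and the chain
$(1,2)$ gives, for example,
\[
\sum_{0\le M_1\le M_2}\frac{q^{M_1^2+2M_2^2}(-q^{2M_2+1};q)_\infty}{(q;q)_{M_1}(q^2;q^2)_{M_2-M_1}}
=\prod_{\substack{j\ge1\\ j\not\equiv0,\pm4\ (\mathrm{mod}\ 9)}}\frac1{1-q^j}.
\]
We have not found a bijection onto the different set of partitions that
Andrews~\cite[\S5]{A2} attaches to Bailey's single sum of modulus $9$. The obvious cubic version
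of Lemma~\ref{half} fails: the partition $\{2,2,1,1\}$ has no part occurring three times, yet it
is not in $\cG_{4,4}$. Finally, as in~\cite{S}, the infinite products enter only through the
theorems of Gordon and Bressoud, of which we give no new proof.

\begin{thebibliography}{99}
\bibitem{A1} G.~E. Andrews, An analytic generalization of the Rogers--Ramanujan identities for
odd moduli, Proc. Natl. Acad. Sci. USA 71 (1974) 4082--4085.
\bibitem{A2} G.~E. Andrews, Partitions with initial repetitions, Acta Math. Sin. (Engl. Ser.)
25 (2009) 1437--1442.
\bibitem{B} D.~M. Bressoud, A generalization of the Rogers--Ramanujan identities for all moduli,
J. Combin. Theory Ser. A 27 (1979) 64--68.
\bibitem{BIS} D.~Bressoud, M.~Ismail, D.~Stanton, Change of base in Bailey pairs, Ramanujan J.
4 (2000) 435--453.
\bibitem{DJ} J.~Dousse, J.~Jang, Andrews--Gordon type identities with parity restrictions
through particle motion, arXiv:2603.05300.
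\bibitem{DJJ} J.~Dousse, J.~Jang, F.~Jouhet, Andrews--Gordon and Stanton type identities:
bijective and Bailey lemma approaches, arXiv:2507.13239.
\bibitem{DJK} J.~Dousse, F.~Jouhet, I.~Konan, Combinatorial approach to Andrews--Gordon and
Bressoud type identities, arXiv:2403.05414.
\bibitem{G} B.~Gordon, A combinatorial generalization of the Rogers--Ramanujan identities,
Amer. J. Math. 83 (1961) 393--399.
\bibitem{K} K.~Kur\c{s}ung\"oz, Parity considerations in Andrews--Gordon identities,
European J. Combin. 31 (2010) 976--1000.
\bibitem{R1} L.~J. Rogers, Second memoir on the expansion of certain infinite products,
Proc. London Math. Soc. 25 (1894) 318--343.
\bibitem{R2} L.~J. Rogers, On two theorems of combinatory analysis and some allied identities,
Proc. London Math. Soc. (2) 16 (1917) 315--336.
\bibitem{Se} A.~Selberg, \"Uber einige arithmetische Identit\"aten, Avh. Norske Vid.-Akad. Oslo
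(1936), no.~8.
\bibitem{S} A.~V. Sills, A partition bijection related to the Rogers--Selberg identities and
Gordon's theorem, J. Combin. Theory Ser. A 115 (2008) 67--83; arXiv:1812.05580.
\bibitem{Sl} L.~J. Slater, Further identities of the Rogers--Ramanujan type, Proc. London Math.
Soc. (2) 54 (1952) 147--167.
\bibitem{W} S.~O. Warnaar, The Andrews--Gordon identities and $q$-multinomial coefficients,
Comm. Math. Phys. 184 (1997) 203--232.
\end{thebibliography}

\end{document}
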